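\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\XX}{\mathbf X}
\newcommand{\YY}{\mathbf Y}
\newcommand{\aaa}{\mathbf a}
\newcommand{\mm}{\mathbf m}
\newcommand{\EE}{\mathbb E}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Classical Versions of $q$-Gaussian Processes:\\ Joint Densities and the Sharp Bell Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0\le q<1$ we determine all covariances for which a $q$-Gaussian triplet has a classical version. The condition is a single inequality, which strengthens Bell's and tightens as $q$ grows. We describe in closed form the triplets that are classical for every $-1\le q\le 1$, and we extend the criterion to any number of non-positively correlated variables. We also show that it fails for $-1<q\le -1/5$.
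\end{abstract}

\section{Introduction}

We study the operators $\XX_f=\aaa_f+\aaa_f^*$, indexed by the vectors of a real Hilbert space, where
\[
\aaa_f\aaa_g^*-q\,\aaa_g^*\aaa_f=\langle f,g\rangle\mathbf I
\]
and all $\aaa_f$ annihilate the vacuum vector $\Phi$. This is the $q$-Gaussian process of Frisch and Bourret \cite{FB70}, realized on a Fock space by Bo\.zejko and Speicher \cite{BS91}. Frisch and Bourret asked when its time-ordered moments are those of an ordinary stochastic process, called a classical version.

For $q=1$ this is always so. For $q=-1$ and three variables it is so exactly when Bell's inequalities hold \cite{Bell64,SZ81}. For $-1<q<1$, Bo\.zejko, K\"ummerer and Speicher \cite{BKS97} constructed classical versions for Markov covariances. Bryc \cite[Theorem 3]{Bryc01} proved that one of Bell's inequalities remains necessary for all $-1\le q<1$ if the covariance is sub-Markov. He noted that this is not sharp and derived stronger necessary conditions from conditional variances. Szab\l owski \cite{Sz12} studied a $q$-analogue of the Kibble--Slepian series, which is the only candidate for the density of a classical triplet, and showed that it can be negative. We know of no earlier description of the classical covariances for any $-1<q<1$.

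Here we give one for triplets and $0\le q<1$. After relabelling and changing signs, the three correlations satisfy $a,b\ge|c|$, and Bell's inequalities reduce to $c\ge a+b-1$. Theorem \ref{T:main} shows that a classical version exists if and only if
\[
c\ge\beta_q(a,b),
\]
where $\beta_q(a,b)$ is the largest zero of an explicit series. Equivalently, the candidate density has to be tested only at the vertices of the cube that carries it, as the correlations grow from zero to their given values. The threshold is non-decreasing in $q$. Theorem \ref{T:all} shows that a classical version exists for all $-1\le q\le1$ if and only if
\begin{equation}\label{allq}
c\ \ge\ ab-\Bigl(\sqrt{(1+a)(1+b)}-\sqrt{2(a+b+2ab)}\Bigr)_+^2 ,
\end{equation}
where $t_+=\max(t,0)$. Theorem \ref{T:n} extends the vertex test to any number of non-positively correlated variables. We do not find the exact condition for a single $q\in(-1,0)$. There Bell's inequalities are necessary and $c\ge\beta_{|q|}(a,b)$ is sufficient, and Theorem \ref{T:neg} shows that the vertex test is false for $-1<q\le-1/5$.

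The proofs start from Szab\l owski's expansion of the density. The new step is a recursion which shows that every Taylor coefficient of its reciprocal, suitably normalized, is largest at one vertex. Passing from such a sign property to a test along a real segment is an idea from the theory of the repulsive lattice gas, due to Shearer \cite{Sh85} and Scott and Sokal \cite{SS05}.

\section{Preliminaries}

This section collects the known facts that we need.

\subsection{Notation}

Unless stated otherwise, $-1<q<1$. We write $(\alpha)_n=\prod_{l=0}^{n-1}(1-\alpha q^l)$ for $0\le n\le\infty$, with $q^0=1$ also for $q=0$, and $\qb nk=(q)_n/((q)_k(q)_{n-k})$. The continuous $q$-Hermite polynomials are given by $h_{-1}=0$, $h_0=1$ and
\begin{equation}\label{h}
h_{n+1}(x)-2xh_n(x)+h_{n-1}(x)=q^nh_{n-1}(x),\qquad n\ge0 .
\end{equation}
The following facts are in \cite[Theorem 1.10]{BKS97}, \cite[Ch.~13]{Is05} and \cite[Sect.~2]{Sz12}. There is a probability measure $\nu$ with support $[-1,1]$ such that $\int h_mh_n\,d\nu=\delta_{mn}(q)_n$. We have $h_n(-x)=(-1)^nh_n(x)$, and $h_n=O(n)$ uniformly on $[-1,1]$. For $-1<r<1$, $x=\cos\theta$ and $y=\cos\phi$,
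\begin{equation}\label{mehler}
P_r(x,y):=\sum_{n\ge0}\frac{r^n}{(q)_n}h_n(x)h_n(y)
=\frac{(r^2)_\infty}{|(re^{i(\theta+\phi)})_\infty(re^{i(\theta-\phi)})_\infty|^2}>0 .
\end{equation}
Finally,
\begin{equation}\label{invlin}
h_{i+j}=\sum_{k=0}^{\min(i,j)}(-1)^kq^{\binom k2}\qb ik\qb jk(q)_k\,h_{i-k}h_{j-k}.
\end{equation}

\subsection{$q$-Gaussian processes}

Let $f_1,\dots,f_n$ be unit vectors and $\rho_{ij}=\langle f_i,f_j\rangle$. Put $\YY_i=\frac12\sqrt{1-q}\,\XX_{f_i}$. In the vacuum state $\EE$, each $\YY_i$ has distribution $\nu$.

For an array $\mm=(m_{ij})_{i<j}$ of non-negative integers, set $m_{ji}=m_{ij}$ and
\[
d_i(\mm)=\sum_{j\ne i}m_{ij},\qquad \chi(\mm)=\sum_{i<k<j<l}m_{ij}m_{kl}.
\]
Then
\begin{equation}\label{mom}
\EE\bigl(h_{d_1}(\YY_1)\cdots h_{d_n}(\YY_n)\bigr)
=\prod_i(q)_{d_i}\sum_{\mm:\ d(\mm)=d}q^{\chi(\mm)}\prod_{i<j}\frac{\rho_{ij}^{m_{ij}}}{(q)_{m_{ij}}}.
\end{equation}
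Indeed, $h_d(\YY_i)$ is $(1-q)^{d/2}$ times the Wick product of $f_i^{\otimes d}$ \cite[Prop.~2.9]{BKS97}. The expectation of a product of Wick products is a sum over the pairings with no pair inside a block, each weighted by its covariances and by $q$ to the number of crossings \cite[Sect.~3]{EP03}. Fix the numbers $m_{ij}$ of pairs joining blocks $i$ and $j$, and count as in \cite{ISV87}. Pairs that share exactly the block $i$ contribute the $q$-multinomial coefficient $(q)_{d_i}/\prod_{j\neq i}(q)_{m_{ij}}$. Pairs that share the blocks $i$ and $j$ contribute $(q)_{m_{ij}}/(1-q)^{m_{ij}}$. The remaining crossings number $\chi(\mm)$. This gives \eqref{mom}.

\section{Densities of Classical Versions}

\begin{definition}
A classical version of $(\XX_{f_1},\dots,\XX_{f_n})$ is a random vector $(X_1,\dots,X_n)$ such that $E(X_1^{k_1}\cdots X_n^{k_n})=\EE(\XX_{f_1}^{k_1}\cdots\XX_{f_n}^{k_n})$ for all integers $k_i\ge0$. If one exists, we say that the correlation matrix $\rho$ is \emph{classical} for $q$.
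\end{definition}

From now on $|\rho_{ij}|<1$ for $i\ne j$. On the cube $[-1,1]^n$ define
\begin{equation}\label{K}
K_\rho(x)=\sum_{\mm}q^{\chi(\mm)}\prod_{i<j}\frac{\rho_{ij}^{m_{ij}}}{(q)_{m_{ij}}}\prod_ih_{d_i(\mm)}(x_i).
\end{equation}
The series converges absolutely and locally uniformly for all complex $|\rho_{ij}|<1$. By $t\rho$ we mean that the off-diagonal entries are multiplied by $t$.

\begin{proposition}\label{P:dens}
The matrix $\rho$ is classical if and only if $K_\rho\ge0$ on the cube. In that case $K_{t\rho}>0$ on the cube for all $0\le t<1$.
\end{proposition}

\begin{proof}
By \eqref{mom} and orthogonality, the signed measure $K_\rho\,d\nu^{\otimes n}$ has the ordered moments of $(\YY_1,\dots,\YY_n)$. A classical version of this tuple has marginals $\nu$, so its law is carried by the cube. Measures on the cube are determined by their moments, $K_\rho$ is continuous, and $\nu$ has full support. This proves the first claim. The second follows from \eqref{mehler} and
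\[
K_{t\rho}(x)=\int K_\rho(y)\prod_iP_{\sqrt t}(x_i,y_i)\,d\nu^{\otimes n}(y).\qedhere
\]
\end{proof}

Replacing $f_i$ by $-f_i$ replaces $x_i$ by $-x_i$ in \eqref{K}, so it does not affect whether $\rho$ is classical.

\subsection{Triplets}

For $n=3$ write $a=\rho_{12}$, $b=\rho_{23}$, $c=\rho_{13}$. Then $\chi=0$, and
\begin{equation}\label{K3}
K_\rho(x,y,z)=\sum_{i,j,k\ge0}\frac{a^ib^jc^k}{(q)_i(q)_j(q)_k}\,h_{i+k}(x)h_{i+j}(y)h_{j+k}(z)
\end{equation}
is the series of \cite{Sz12}. Its symmetry shows that the order of the three variables is immaterial. We can therefore always bring $\rho$ to the \emph{standard form}
\[
a\ge|c|,\qquad b\ge|c| .
\]

A standard form with $c\ge ab$ is classical for every $-1<q<1$. For $c=ab$ this is the Markov case \cite{BKS97}. For $c>ab$, the numbers $r_1=\sqrt{ac/b}$, $r_2=\sqrt{ab/c}$ and $r_3=\sqrt{bc/a}$ lie in $(0,1)$. Formula \eqref{mom} with $f_1=f_2=f_3$ then gives
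\[
K_\rho(x,y,z)=\int P_{r_1}(x,w)P_{r_2}(y,w)P_{r_3}(z,w)\,d\nu(w)>0 .
\]
It remains to study $c<ab$. In standard form this forces $ab>0$.

For $0\le a<1$ and $x,u\in[-1,1]$, define $p_s=p_s(x,u;a)$ by $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{p}
p_{s+1}-2xp_s+p_{s-1}=q^s\,(a^2p_{s+1}+2au\,p_s+p_{s-1}),\qquad s\ge0 .
\end{equation}
Then $(a^2)_sp_s$ is the Al-Salam--Chihara polynomial with parameters $-ae^{\pm i\phi}$, where $u=\cos\phi$. The generating function of these polynomials \cite[Sect.~15.1]{Is05} gives
\begin{equation}\label{pexp}
p_s(1,\cos\phi;a)=\frac1{(a^2)_s}\sum_{k=0}^s\qb sk(-ae^{i\phi})_k(-ae^{-i\phi})_{s-k}.
\end{equation}

Let $\lambda,\delta$ be real parameters and $c=\lambda-\delta$. By the $q$-binomial theorem,
\begin{equation}\label{G}
G(w):=\frac{(\lambda w)_\infty}{(cw)_\infty}=\sum_{s\ge0}\gamma_sw^s,
\qquad \gamma_s=\frac1{(q)_s}\prod_{l=0}^{s-1}(c-\lambda q^l).
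\end{equation}
For $i,j\ge-1$ define power series in $\tau$ by
\[
F_{ij}(\tau)=\sum_{s\ge0}\gamma_s\tau^s\,p_{s+i}(x,u;a)\,p_{s+j}(z,u;b),\qquad F=F_{00},\qquad R_{ij}=F_{ij}/F .
\]
Note that $F(0)=1$, and that $F\equiv1$ when $\delta=0$. Formula \eqref{KF} below is \cite[Prop.~1]{Sz12}; we include a short proof.

\begin{lemma}\label{L:sz}
The series $F_{ij}$ converge for $|c\tau|<1$, locally uniformly in all parameters. For $\lambda=ab$ and $\delta=ab-c$,
\begin{equation}\label{KF}
K_\rho(x,-u,z)=P_a(x,-u)\,P_b(-u,z)\,F(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_s=g_s(x,y;a)=\sum_ia^ih_{i+s}(x)h_i(y)/(q)_i$. Apply \eqref{h} in $x$, write $1-q^{i+s}=(1-q^s)+q^s(1-q^i)$, and then apply \eqref{h} in $y$. This gives
\[
2xg_s=g_{s+1}+(1-q^s)g_{s-1}+aq^s(2yg_s-ag_{s+1}),
\]
which is \eqref{p} with $u=-y$. Hence $g_s=P_a(x,y)\,p_s(x,-y;a)$. In particular $p_s=O(s)$ locally uniformly, and the convergence follows. Inserting \eqref{invlin} for $h_{i+j}(y)$ in \eqref{K3} gives
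\[
K_\rho(x,y,z)=\sum_{k,l\ge0}\frac{(-ab)^lq^{\binom l2}}{(q)_l}\,\frac{c^k}{(q)_k}\,g_{k+l}(x,y;a)\,g_{k+l}(z,y;b).
\]
By Euler's expansions of $(abw)_\infty$ and $1/(cw)_\infty$, the coefficients with $k+l=s$ add up to $\gamma_s$.
\end{proof}

\subsection{The reciprocal of the density}

Let $\Omega$ be a set with a base point $\omega_*$. Call a real function $\varphi$ on $\Omega$ \emph{peaked} if
\[
|\varphi(\omega)|\le\varphi(\omega_*)\quad\text{for all }\omega\in\Omega .
\]
Non-negative constants are peaked, and so are sums, products and pointwise limits of peaked functions. A formal power series is called peaked if all its coefficients are.

\begin{theorem}\label{T:peak}
Fix $a,b,q_*\in[0,1)$ and $\lambda_*,\delta_*\ge0$. Let $\omega=(q,\lambda,\delta,x,u,z)$ range over
\[
\Omega=[-q_*,q_*]\times[0,\lambda_*]\times[0,\delta_*]\times[-1,1]^3,
\]
with base point $\omega_*=(q_*,\lambda_*,\delta_*,1,1,1)$. Then $1/F$ and all $R_{ij}$ with $i,j\ge0$ are peaked.
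\end{theorem}

We need one fact about three-term recurrences.

\begin{lemma}\label{L:rec}
Let $0\le a<1$. Let $q,x,u$ be peaked functions with $q(\omega_*)<1$ and $x(\omega_*)=1$. Suppose that $\varphi_0$ and $e_0,e_1,\dots$ are peaked, and that
\[
(1-a^2q^i)\varphi_{i+1}=2(x+auq^i)\varphi_i-(1-q^i)\varphi_{i-1}+e_i,\qquad i\ge0 .
\]
Then all $\varphi_i$, $i\ge0$, are peaked.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:peak}]
By \eqref{G},
\[
G(qw)=G(w)\,\frac{1-cw}{1-\lambda w}=G(w)\Bigl(1+\delta\sum_{k\ge1}\lambda^{k-1}w^k\Bigr).
\]
Therefore, for $i,j\ge-1$,
\begin{equation}\label{D}
\frac{F_{ij}(q\tau)}{F(\tau)}=R_{ij}+D_{ij},\qquad
D_{ij}:=\delta\sum_{k\ge1}\lambda^{k-1}\tau^kR_{i+k,j+k}.
\end{equation}
Now let $i,j\ge0$. Take \eqref{p} with index $s+i$, multiply it by $\gamma_s\tau^sp_{s+j}(z,u;b)$, and sum over $s$. We get
\[
(F_{i+1,j}-2xF_{ij}+F_{i-1,j})(\tau)=q^i\,(a^2F_{i+1,j}+2auF_{ij}+F_{i-1,j})(q\tau).
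\]
Dividing by $F(\tau)$ and using \eqref{D} gives
\begin{multline}\label{R}
(1-a^2q^i)R_{i+1,j}=2(x+auq^i)R_{ij}-(1-q^i)R_{i-1,j}\\
+q^i\,(a^2D_{i+1,j}+2auD_{ij}+D_{i-1,j}).
\end{multline}
The same equation holds in the second index, with $z,b$ in place of $x,a$.

We argue by induction on the degree $N\ge0$. Suppose that the coefficients of degree less than $N$ of all $R_{ij}$, $i,j\ge0$, are peaked. By \eqref{D}, the coefficients of degree $N$ of all $D_{ij}$, $i,j\ge-1$, are then peaked. Since $R_{00}=1$, Lemma \ref{L:rec} applied in the second index shows that the coefficient of degree $N$ of each $R_{0j}$ is peaked. Applied to \eqref{R}, it gives the same for each $R_{ij}$.

Finally, $F(q\tau)/F(\tau)=1+D_{00}(\tau)$, and $F(q^k\tau)\to1$ coefficientwise as $k\to\infty$. Hence
\begin{equation}\label{prod}
\frac1{F(\tau)}=\prod_{k\ge0}\bigl(1+D_{00}(q^k\tau)\bigr)
\end{equation}
coefficientwise, and this series is peaked.
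\end{proof}

\begin{proof}[Proof of Lemma \ref{L:rec}]
The coefficient of $\varphi_{-1}$ vanishes, so we may put $\varphi_{-1}=0$. The recurrence reads
\[
\varphi_{i+1}-2x\varphi_i+\varphi_{i-1}=w_i,\qquad w_i:=e_i+q^i(a^2\varphi_{i+1}+2au\varphi_i+\varphi_{i-1}).
\]
In terms of the Chebyshev polynomials $U_k$ of the second kind,
\[
\varphi_{i+1}=U_{i+1}(x)\varphi_0+\sum_{k=0}^iU_{i-k}(x)w_k .
\]
Each $U_k(x)$ is peaked, since $|U_k|\le U_k(1)$ on $[-1,1]$. Suppose that $\varphi_0,\dots,\varphi_i$ are peaked. Moving the term $a^2q^i\varphi_{i+1}$ of $w_i$ to the left shows that $(1-a^2q^i)\varphi_{i+1}$ is peaked. So is $(1-a^2q^i)^{-1}=\sum_k(a^2q^i)^k$, and hence so is $\varphi_{i+1}$.
\end{proof}

\begin{corollary}\label{C:comp}
In Theorem \ref{T:peak}, suppose that $|\lambda_*-\delta_*|<1$ and that the series $1/F_{\omega_*}$ converges at $\tau=1$. Let $\omega\in\Omega$ satisfy $|\lambda-\delta|<1$. Then the series $1/F_\omega$ converges absolutely for $|\tau|\le1$, the function $F_\omega$ has no zeros there, and
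\[
F_\omega(1)\ge F_{\omega_*}(1)>0 .
\]
\end{corollary}

\begin{proof}
The series $F_\omega$ and $1/F_\omega$ both converge absolutely for $|\tau|\le1$, their product is $1$, and $|1/F_\omega(\tau)|\le1/F_{\omega_*}(1)$. Moreover $F_\omega$ is real on $[0,1]$ and $F_\omega(0)=1$.
\end{proof}

Convergence at $\tau=1$ will be checked by a continuity argument of the type used in \cite{SS05}.

\begin{lemma}\label{L:cont}
Let $F_t$, $t_0\le t\le t_1$, be analytic near the closed unit disc and jointly continuous in $(t,\tau)$ for $|\tau|\le1$, with $F_t(0)=1$ and $F_{t_0}\equiv1$. Suppose that for each $t$ the Taylor coefficients of $1/F_t$ are non-negative and $F_t(1)\ne0$. Then each series $1/F_t$ converges at $\tau=1$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $t$ for which $F_t$ has no zero in the closed disc. It is open and contains $t_0$. For $t\in J$ the series $1/F_t$ converges on the closed disc, so $|F_t(\tau)|\ge F_t(1)\ge\min_s|F_s(1)|>0$ there. Hence $J$ is also closed, and $J=[t_0,t_1]$.
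\end{proof}

\section{Bell's Inequality}

For $q=-1$ the variables take the values $\pm1$. The only candidate for their joint law has the masses
\begin{equation}\label{ferm}
\tfrac18(1+axy+byz+cxz),\qquad x,y,z=\pm1 .
\end{equation}
So $\rho$ is classical exactly when Bell's inequalities
\begin{equation}\label{bell}
|a-b|\le1-c,\qquad |a+b|\le1+c
\end{equation}
hold. We first note that they are necessary for all $q<1$, without the sub-Markov hypothesis of \cite{Bryc01}. This is a short step from the regression formula of that paper.

\begin{proposition}\label{P:bell}
If a triplet is classical for some $-1\le q<1$, then \eqref{bell} holds.
\end{proposition}

\begin{proof}
Let $-1<q<1$, and let $(Y_1,Y_2,Y_3)$ be a classical version of $(\YY_1,\YY_2,\YY_3)$. By \cite[Theorem 2]{Bryc01},
\[
E(Y_2\mid Y_1,Y_3)=\alpha_1Y_1+\alpha_3Y_3,\qquad \alpha_1=\frac{a-bc}{1-c^2},\quad\alpha_3=\frac{b-ac}{1-c^2}.
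\]
We have $|Y_2|\le1$, and the support of $(Y_1,Y_3)$ is the whole square $[-1,1]^2$ by \eqref{mehler}. Hence $|\alpha_1\pm\alpha_3|\le1$. Since $\alpha_1\pm\alpha_3=(a\pm b)/(1\pm c)$, this is \eqref{bell}.
\end{proof}

We turn to the exact condition. For $0\le a,b<1$ and $|c|<1$ put
\[
S_q(a,b,c)=\sum_{s\ge0}\frac{\pi_s(a)\pi_s(b)}{(q)_s}\prod_{l=0}^{s-1}(c-abq^l),
\qquad \pi_s(a)=\sum_{k=0}^s\qb sk\frac{(-a)_k(-a)_{s-k}}{(a^2)_s}.
\]
By \eqref{pexp}, this is $F(1)$ for $\lambda=ab$ and $x=u=z=1$. By \eqref{KF}, it has the sign of $K_\rho(1,-1,1)$. It is analytic in $c$ and equals $1$ at $c=ab$. Let $\beta_q(a,b)$ be its largest zero in the interval $(-1,ab)$, and put $\beta_q(a,b)=-1$ if there is none.

\begin{theorem}\label{T:main}
Let $0\le q<1$, and let $\rho=(a,b,c)$ be in standard form. The following are equivalent.
\begin{enumerate}
\item[(i)] The $q$-Gaussian triplet with correlations $\rho$ has a classical version.
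\item[(ii)] $K_{t\rho}>0$ at the eight vertices of the cube for all $0\le t<1$.
\item[(iii)] $c\ge\beta_q(a,b)$.
\end{enumerate}
If they hold, then $\rho$ is classical for every $q'\in[-q,q]$. The threshold $\beta_q(a,b)$ is non-decreasing in $q\in[0,1)$.
\end{theorem}

With \eqref{ferm} in place of $K_\rho$, condition (ii) is precisely \eqref{bell}.

\begin{proof}
Proposition \ref{P:dens} gives (i)$\Rightarrow$(ii). If $c\ge ab$, then (iii) is trivial and $\rho$ is classical for all $q$. So in the remaining implications we assume $c<ab$.

\emph{(ii)$\Rightarrow$(iii).} Let $F_t$ be the series $F$ for the correlations $(ta,tb,tc)$ at $x=u=z=1$. Its parameters are $\lambda_t=t^2ab$ and $\delta_t=t(tab-c)$. With $t_0=\max(c/(ab),0)<1$, we have $\delta_{t_0}=0$ and $\delta_t\ge0$ for $t\ge t_0$. By (ii), $F_t(1)>0$ for $t<1$. Theorem \ref{T:peak} and Lemma \ref{L:cont} show that the series $1/F_t$ converges at $\tau=1$ for $t_0\le t<1$.

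By Corollary \ref{C:comp}, this convergence persists when $\delta_t$ is decreased, and $S_q(ta,tb,\cdot)$ is positive and non-decreasing on $[tc,t^2ab]$. Letting $t\to1$, we see that $S_q(a,b,\cdot)$ is non-negative and non-decreasing on $(c,ab)$. A zero $c'\in(c,ab)$ would make it vanish on $(c,c')$, which is impossible by analyticity. Thus $\beta_q(a,b)\le c$.

\emph{(iii)$\Rightarrow$(i).} Let $\beta_q(a,b)<c'\le ab$. Keep $\lambda=ab$ and $x=u=z=1$, and let $\delta$ run from $0$ to $ab-c'$. Along this path $F(1)\ne0$, by the definition of $\beta_q$. Theorem \ref{T:peak} and Lemma \ref{L:cont} give:
\begin{equation}\label{conv}
\text{for }\beta_q(a,b)<c'\le ab,\text{ the series }1/F\text{ for }(a,b,c')\text{ converges at }\tau=1.
\end{equation}
By Corollary \ref{C:comp} and \eqref{KF}, the kernel with correlations $(a,b,c')$ is positive on the whole cube for every $q'\in[-q,q]$. Letting $c'\downarrow c$ gives $K_\rho\ge0$ for all these $q'$. The same argument shows that $S_{q'}(a,b,\cdot)>0$ on $(\beta_q(a,b),ab]$. Hence $\beta_{q'}\le\beta_q$ for $0\le q'\le q$.
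\end{proof}

\subsection{The whole range of $q$}

By Proposition \ref{P:bell}, Bell's inequalities describe the triplets that are classical for \emph{some} $-1\le q<1$. The next result describes those that are classical for \emph{all} $q$.

\begin{theorem}\label{T:all}
A triplet in standard form is classical for every $-1\le q\le1$ if and only if \eqref{allq} holds.
\end{theorem}

\begin{proof}
The case $q=1$ is no restriction. The case $q=-1$ follows from $q=0$ by Proposition \ref{P:bell}. So we consider $-1<q<1$, and we may assume that $\lambda=ab>0$ and $\delta=ab-c>0$.

\emph{The limit $q\to1$.} Together with $R_{00}=1$, equation \eqref{R} and its companion determine the coefficients of all $R_{ij}$ recursively. The only divisions are by $1-a^2q^i$ and $1-b^2q^j$. So these coefficients extend continuously to $q=1$, jointly in all parameters. For $q=x=u=z=1$, substitution in \eqref{R} shows that $R_{ij}=V^iW^j$, where the power series $V,W$ are defined by
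\begin{equation}\label{VW}
\begin{aligned}
(1-a^2)V&=2(1+a)+\frac{\delta\tau W(1+aV)^2}{1-\lambda\tau VW},\\
(1-b^2)W&=2(1+b)+\frac{\delta\tau V(1+bW)^2}{1-\lambda\tau VW}.
\end{aligned}
\end{equation}
The right-hand sides are power series in $\tau,V,W$ with non-negative coefficients, so $V$ and $W$ have non-negative coefficients.

Call a numerical solution of \eqref{VW} at $\tau=1$ \emph{admissible} if $V,W>0$ and $\lambda VW<1$. If the two series converge at $\tau=1$, then \eqref{VW} holds for their sums by monotone convergence. The geometric series on the right must then converge, so the sums form an admissible solution. Conversely, an admissible solution bounds all partial sums of the two series at $\tau=1$, by induction on the degree.

\emph{Solving the system.} Given an admissible solution, define $v>1$ by $v^2-1=\delta VW/(1-\lambda VW)$. The first equation, multiplied by $V$, becomes $(V-1)^2=v^2(1+aV)^2$. Since $V\ge2/(1-a)>1$, and similarly for $W$, we get
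\[
V=\frac{1+v}{1-av},\qquad W=\frac{1+v}{1-bv}.
\]
The definition of $v$ now reads
\begin{equation}\label{v}
\delta=(v^2-1)\Bigl(\frac1{VW}-ab\Bigr)=\frac{v-1}{v+1}\,\bigl(1-ab-(a+b+2ab)v\bigr).
\end{equation}
Conversely, if $\delta$ equals the last expression for some $v>1$, then $av<1$ and $bv<1$, and these formulas give an admissible solution. Put $M=a+b+2ab$, $L=(1+a)(1+b)$ and $w=v+1$. The last expression equals $L+2M-Mw-2L/w$. It vanishes at $w=2$, and its maximum over $w\ge2$ is $(\sqrt L-\sqrt{2M})_+^2$. Therefore $V$ and $W$ converge at $\tau=1$ if and only if \eqref{allq} holds.

\emph{Sufficiency.} Assume \eqref{allq}. Let $q_*\to1$ in Theorem \ref{T:peak}. We find that, for all $-1<q<1$ and all $x,u,z$, the coefficients of $R_{ij}$ are bounded in absolute value by those of $V^iW^j$. So the coefficients of $D_{00}$ are bounded by those of $\delta\tau VW/(1-\lambda\tau VW)$, and are absolutely summable. Since $D_{00}(0)=0$, formula \eqref{prod} shows that the coefficients of $1/F$ are absolutely summable. Thus $F$ has no zero on $[0,1]$, and $K_\rho>0$ by \eqref{KF}.

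\emph{Necessity.} Suppose that $c\ge\beta_q(a,b)$ for all $0\le q<1$. Condition \eqref{allq} is closed, so we may increase $c$ slightly and assume that these inequalities are strict. Take $x=u=z=1$. Let $G^+,F^+,R^+_{ij}$ be defined with $q\lambda$ in place of $\lambda$ and the same $c$. For $q$ near $1$ we have $0\le q\lambda-c\le\delta$.

By \eqref{conv} and Corollary \ref{C:comp}, $F(1)>0$ and $F^+(1)>0$, and $F^+$ has no zero in the closed unit disc. In particular the series $R_{11}^+$ converges at $\tau=1$. From $G(w)=(1-\lambda w)G^+(w)$ we get
\[
F=F^+\cdot(1-\lambda\tau R^+_{11}),
\]
so $\lambda R^+_{11}(1)<1$. The coefficients of $R^+_{11}$ are non-negative, and they tend to those of $VW$ as $q\to1$. Fatou's lemma gives $\lambda V(1)W(1)\le1$. Hence both series converge at $\tau=1$, and \eqref{allq} holds.
\end{proof}

\subsection{Negative $q$}

The vertex test is valid for $q=-1$ and for $0\le q<1$. It does not extend to the interval between them.

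\begin{theorem}\label{T:neg}
For each $-1<q\le-1/5$ there is a positive definite $3\times3$ correlation matrix that satisfies condition (ii) of Theorem \ref{T:main} but is not classical.
\end{theorem}

\begin{proof}
Take $b=a$ close to $1$, and $c=a^2-\delta$ with $0\le\delta\le(1-a)^2$. These matrices are positive definite, and $c>q^2a^2$. Write $F(1)=1-\Sigma(x,u,z)$, where
\[
\Sigma(x,u,z)=\delta\sum_{s\ge1}\frac{c^{s-1}(qa^2/c)_{s-1}}{(q)_s}\,p_s(x,u;a)\,p_s(z,u;a).
\]
All the weights in this sum are positive. Its first term gives $\Sigma(1,1,1)\ge4\delta/((1-q)(1-a)^2)$, which exceeds $1$ at $\delta=(1-a)^2$. We can therefore choose $\delta=\delta(a)\in(0,(1-a)^2)$ so that the maximum of $\Sigma$ over the cube equals $1$. Then $K_\rho\ge0$, and $K_\rho$ vanishes somewhere. We show that, for $a$ close to $1$, it does not vanish at a vertex.

By \eqref{pexp}, as $s\to\infty$ and $a\to1$ jointly,
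\[
\frac{(a^2)_s\,p_s(1,u;a)}{s}\to\frac{\Pi(u)}{(q)_\infty},\qquad \Pi(u)=\prod_{k\ge0}(1+2uq^k+q^{2k}),
\]
and the left-hand side is bounded uniformly in $s\ge1$ and $a$. Also $(a^2)_s=(1-a^2)(qa^2)_{s-1}$, and $c\to1$ as $a\to1$. Hence
\begin{equation}\label{abel}
\lim_{a\to1}\frac{(1-a^2)^2\,\Sigma(1,u,1)}{\delta\sum_{s\ge1}s^2c^{s-1}}=\frac{\Pi(u)^2}{(q)_\infty^4}.
\end{equation}
We have $\Pi(-1)=0<\Pi(1)$. With $p=-q\ge1/5$,
\[
\frac{\Pi'(1)}{2\Pi(1)}=\sum_{k\ge0}\frac{q^k}{(1+q^k)^2}\le\frac14-\frac p{(1-p)^2}+p^2\le\frac14-\frac5{16}+\frac1{25}<0 .
\]
Here we dropped the pairs of terms $k=3,4$, then $k=5,6$, and so on, each of which has a negative sum. So $\Pi(u_0)>\Pi(1)$ for some $u_0\in(0,1)$. By \eqref{abel}, for $a$ close to $1$,
\[
\Sigma(1,\pm1,1)<\Sigma(1,u_0,1)\le1 .
\]
Since $p_s(-x,-u;a)=(-1)^sp_s(x,u;a)$, the Cauchy--Schwarz inequality gives $\Sigma<1$ at all eight vertices.

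By Proposition \ref{P:dens} and continuity, $K_{t\rho}$ is positive at the vertices for $0\le t\le1+\eta$, where $\eta>0$ is small. For small $\eta$ the matrix $(1+\eta)\rho$ is positive definite, and it satisfies (ii). If it were classical, Proposition \ref{P:dens} would give $K_\rho>0$ on the whole cube, a contradiction.
\end{proof}

\subsection{More than three variables}

\begin{theorem}\label{T:n}
Let $0\le q<1$, and let $\rho$ be an $n\times n$ correlation matrix with $\rho_{ij}\le0$ for $i\ne j$. Then $\rho$ is classical if and only if
\[
K_{t\rho}(1,\dots,1)>0\quad\text{for all }0\le t<1 .
\]
In that case, every correlation matrix $\rho'$ with $|\rho'_{ij}|\le|\rho_{ij}|$ is classical for every $q'\in[-q,q]$.
\end{theorem}

\begin{proof}
Necessity follows from Proposition \ref{P:dens}. For the converse, call the given parameter $q_*$. Regard $K$ as a formal series in the variables $r_e=-\rho_e$, where $e$ runs over the pairs $\{i,j\}$. Its coefficients are functions of $(q,x)\in[-q_*,q_*]\times[-1,1]^n$, with base point $(q_*,1,\dots,1)$. We claim that $1/K$ is peaked.

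Let $K_d$ be the series \eqref{K} with $h_{d_i(\mm)+d_i}$ in place of $h_{d_i(\mm)}$, where all $d_i\ge-1$. Let $T_e$ be the substitution $r_e\mapsto qr_e$, and call any product of the $T_e$ a \emph{shift}. Let $\mathbf 1_i$ be the $i$th unit vector. Shifting the summation index $m_e$ gives, for $e=\{i,j\}$,
\begin{equation}\label{Te}
T_eK_d=K_d+r_e\,T'_eK_{d+\mathbf 1_i+\mathbf 1_j},
\end{equation}
where $T'_e$ is the product of the $T_{e'}$ over the pairs $e'$ that cross $e$. For $d\ge0$, the recurrence \eqref{h} gives
\[
K_{d+\mathbf 1_i}-2x_iK_d+K_{d-\mathbf 1_i}=q^{d_i}\Bigl(\prod_{e\ni i}T_e\Bigr)K_{d-\mathbf 1_i}.
\]
Telescoping the product by means of \eqref{Te}, we obtain
\begin{equation}\label{Kd}
K_{d+\mathbf 1_i}=2x_iK_d-(1-q^{d_i})K_{d-\mathbf 1_i}+q^{d_i}\sum_{j\ne i}r_{ij}\,T^{(ij)}K_{d+\mathbf 1_j}
\end{equation}
for certain shifts $T^{(ij)}$.

Suppose that the coefficients of total degree less than $N$ are peaked in $K_d/K$ for all $d\ge0$, and in $TK/K$ for all shifts $T$. The same is then true of
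\[
TK_d/K=T(K_d/K)\cdot(TK/K).
\]
By \eqref{Te} with $d=0$, the coefficients of degree $N$ of $T_eK/K$ are peaked. The identity $TT_eK/K=T(T_eK/K)\cdot(TK/K)$ extends this to all shifts. Next divide \eqref{Kd} by $K$, and apply Lemma \ref{L:rec} with $a=0$ in each index in turn, starting from $K_0/K=1$. This shows that the coefficients of degree $N$ of all $K_d/K$ are peaked, and completes the induction. With $T=\prod_eT_e$ we have $1/K=\prod_{k\ge0}T^k(TK/K)$ coefficientwise. The claim follows.

Apply Lemma \ref{L:cont} to $F_t(\tau)=K_{t\tau\rho}(1,\dots,1)$ with $q=q_*$. It shows that, at the base point, the series $1/K$ converges for $r_e=t|\rho_e|$ and any $t<1$. By the claim, the series converges absolutely for all $(q,x)$ whenever $|r_e|<|\rho_e|$ or $r_e=0$ for each $e$. So $K$ has no zeros there, and it is positive for real $r_e$. By continuity, $K_{\rho'}\ge0$ for all $|q|\le q_*$.
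\end{proof}

\subsection{Examples}

In the free case the threshold is algebraic.

\begin{example}
Let $q=0$, so that $h_k(1)=k+1$. For $|r|<1$ and $R=(1+r)/(1-r)$,
\begin{equation}\label{geo}
(1-r)\sum_{k\ge0}r^k(2k+1)=R,\qquad (1-r)\sum_{k\ge0}r^k(2k+1)^2=2R^2-1 .
\end{equation}
Put $A=\frac{1-a}{1+a}$, $B=\frac{1-b}{1+b}$ and $C=\frac{1+c}{1-c}$. Then \eqref{K3} and \eqref{geo} give
\[
K_\rho(1,-1,1)=\frac{(A+B+C)(AB+BC+CA-1)-2ABC}{4(1+a)(1+b)(1-c)} .
\]
The numerator is quadratic in $C$, with leading coefficient $A+B>0$ and constant term $(A+B)(AB-1)\le0$. So it has at most one positive zero. By Theorem \ref{T:main}, a semicircular triplet in standard form has a classical version if and only if
\[
(A+B+C)(AB+BC+CA-1)\ge2ABC .
\]
\end{example}

We can now compare the exact threshold with the earlier necessary conditions.

\begin{example}
Let two of the correlations equal $1/2$, and call the third $c$. Bell's inequality requires $c\ge0$. The conditional variance in \cite[Example 2]{Bryc01} requires $c\ge(q+5)/36$, a bound below $1/6$. For $0\le q<1$ the exact condition is $c\ge\beta_q(\frac12,\frac12)$. By the previous example and Theorem \ref{T:all}, this threshold rises from $(3\sqrt{41}-17)/10\approx0.221$ at $q=0$ to the Markov value $1/4$ as $q\to1$.

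If instead $a=b$ and $c=0$, Bell's inequality allows $a\le1/2$. The exact range is $a\le1/3$ for $q=0$, and $a\le(\sqrt2-1)/2$ for all $q$ simultaneously.
\end{example}

The last example is an infinite sequence that is not Markov. It also shows that a process need not be classical when all its triplets are.

\begin{example}
Let $q=0$. Consider the stationary sequence with $\rho_{i,i+1}=\pm r$, where $0<r\le1/2$, and with all other correlations zero. Changing the sign of every second variable if necessary, we may take $\rho_{i,i+1}=-r$. Put $R=(1-r)/(1+r)$. For $n$ consecutive variables,
\[
K_\rho(1,\dots,1)=\sum_{m_1,\dots,m_{n-1}\ge0}(-r)^{\sum m_i}(m_1+1)(m_1+m_2+1)\cdots(m_{n-2}+m_{n-1}+1)(m_{n-1}+1).
\]
Summing over one index at a time with \eqref{geo} gives
\[
K_\rho(1,\dots,1)=\frac1{2^n(1+r)^{n-1}}\begin{pmatrix}1&1\end{pmatrix}
\begin{pmatrix}R&1\\2R^2-1&R\end{pmatrix}^{n-1}\begin{pmatrix}1\\1\end{pmatrix}.
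\]
If $2R^2\ge1$, this is positive for all $n$, and it stays positive when $r$ is decreased. If $2R^2<1$, the eigenvalues are not real, and it is negative for some $n$. By Theorem \ref{T:n} and Kolmogorov's extension theorem, the sequence has a classical version if and only if $r\le3-2\sqrt2$. Its triplets are all classical in the larger range $r\le1/3$.
\end{example}

\end{document}
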